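# Classifying Generalized Level-Rank Dualities by Anyon Condensation Modulo $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify dualities up to anyon condensation for a class of Chern-Simons theories of unbounded rank and level. If $G$ has type A, B, D or E and $k+h^\vee$ is a prime $p$, we prove that $G_k$ admits no non-invertible anyon condensation. The proof reduces a condensable algebra modulo $p$. We then decide exactly when two arbitrary products of such theories, level-two orthogonal theories, and abelian theories are dual after condensation. Equivalently, we decide at every central charge which of the corresponding Kac-Moody algebras extend to a holomorphic CFT. This class contains the Chern-Simons theories in all the infinite series of Córdova, García-Sepúlveda and Harvey, and we strengthen two of their results. We show that $\mathrm{Spin}(Nn^2)_2$ condenses to $\mathrm{Spin}(N)_2$ for all $N$ and all odd $n$. We also construct a holomorphic CFT with $\mathrm{Spin}(N)_2$ fusion category symmetry at $c\le 16$ for every $N$.

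## 1 Introduction

In this paper we ask for the complete list of dualities that relate Chern-Simons theories after anyon condensation. We obtain it for a class of theories in which the rank, the level, and the number of gauge group factors are all unbounded. The main tool is reduction of the anyon data modulo a prime.

### 1.1 Holomorphic CFTs, Interfaces, and Dualities

Suppose that a holomorphic conformal field theory (CFT) contains a Kac-Moody algebra $G_k\times H_{\tilde k}$ with the same stress tensor. The product Chern-Simons theory then has a topological boundary. Unfolding it gives a duality of topological quantum field theories (TQFTs),
$$G_k/\mathcal A_G\cong H_{-\tilde k}/\mathcal A_H , \tag{1.1}$$
where $\mathcal A_G$ and $\mathcal A_H$ are algebras of condensed lines.

Córdova, García-Sepúlveda and Harvey [1] applied this principle to Schellekens' list of $c=24$ theories [2]. They found sporadic dualities, such as $\mathrm E_{7,3}/\mathcal A\cong \mathrm{SU}(6)_{-1}$, in which non-abelian lines condense. They also extended some examples to infinite series. One is $\mathrm{Spin}(2n^2)_2/\mathcal A_n\cong\mathrm{SU}(8)_{-1}$ for odd $n$, which they support by consistency checks. Another is a sequence of holomorphic CFTs with $\mathrm{Spin}(N)_2$ symmetry at $c=2(N-1)$, for those odd $N$ modulo which $-1$ is a square.

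These are existence results. To show that a list of dualities is complete, one must control every condensable algebra. Holomorphic CFTs cannot be enumerated for this purpose, because they are not classified beyond $c=24$.

### 1.2 Known Constraints on Condensation

The classification of condensable algebras in $G_k$ is an open problem going back to the ADE classification for $\mathrm{SU}(2)$ [3, 4]. The strongest general result is due to Gannon [5], building on work of Ocneanu and Schopieray. For $G$ of rank $r$, only abelian lines condense once $k$ exceeds a threshold of size $O(r^{3+\epsilon})$. Below the threshold, [5] gives complete answers for $\mathrm{SU}(N)_k$ with $N\le5$ or $k\le 5$, and announces them for rank at most six. A special class of algebras in type A is classified in [6].

The problem of finding all dualities (1.1), also for product groups, was raised in [7] in terms of relations in the Witt group. It has been solved for $\mathrm{SU}(2)$ [8] and for groups of rank two [9]. There are also independence results along the line $\mathrm{Spin}(N)_N$ [10]. To our knowledge, neither problem has been solved for a family in which rank and level are both large and vary independently, outside the range above Gannon's threshold.

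### 1.3 Summary of Results

Gauge groups are simply connected and TQFTs are bosonic. The symbol $\cong$ denotes equivalence of modular tensor categories, so gravitational Chern-Simons terms are suppressed. We call $k+h^\vee$ the *shifted level*.

- **No non-invertible condensation** (Theorem 1). If $G$ has type A, B, D or E and the shifted level is prime, only abelian lines of $G_k$ can condense. Thus $\mathcal A_G$ in (1.1) is a subgroup of the center, whatever the other side may be. This covers, for example, $\mathrm{SU}(N)_{N+1}$ whenever $2N+1$ is prime.

- **Classification of dualities** (Theorem 9). Consider arbitrary products of these theories, of $\mathrm{Spin}(N)_2$ for any $N$, of their time-reverses, and of abelian theories. Every duality up to condensation among them follows from the classical unitary and orthogonal level-rank dualities, the relation $\mathrm{Spin}(N)_2/\mathbb Z_2\cong \mathrm{SU}(N)_1$, and dualities of abelian theories. The same criterion decides which of these Kac-Moody algebras extend to a holomorphic CFT, at any central charge.

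- **A two-parameter series** (Theorem 11). For all $N$ and all odd $n$,
$$\mathrm{Spin}(Nn^2)_2/\mathcal A\cong \mathrm{Spin}(N)_2 .$$
There is a companion series for even $N$ and $n$. Setting $N=2$ proves the series proposed in [1] and extends it to all $n$:
$$\mathrm{Spin}(2n^2)_2/\mathcal A\cong \mathrm{SU}(8)_{(-1)^n}.$$

- **Bounded central charge** (Theorem 12). For every $N\ge3$, some holomorphic CFT with $c\le16$ has $\mathrm{Spin}(N)_2$ fusion category symmetry. This removes the arithmetic condition of [1] and replaces $2(N-1)$ by a constant.

We do not treat types C, F and G, or general composite shifted levels. Some restriction of this kind is necessary in Theorem 1. It fails for $\mathrm E_{7,3}$, whose shifted level is $21$, and for $\mathrm G_{2,3}\subset \mathrm E_{6,1}$, whose shifted level is $7$.

## 2 Anyon Condensation at Prime Shifted Level

This section contains the main step in the proof of the following result. The proof is completed in Sections 3.2 and 3.3.

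**Theorem 1.** *Let $G$ have type A, B, D or E, let $k\geq 1$, and suppose $k+h^\vee$ is prime. Then every condensable algebra in $G_k$ consists of abelian lines.*

### 2.1 Condensable Algebras and Interfaces

A condensable algebra is a connected étale algebra. We write $\overline{\mathcal T}$ for the time-reverse of $\mathcal T$, and $\mathcal T_1\sim\mathcal T_2$ if a topological interface exists, that is, if the theories are Witt equivalent. A theory with no nontrivial condensable algebra is *anisotropic*. All our theories have positive quantum dimensions, and we use four standard facts about them.

- **(F1)** A condensable algebra $\mathcal A$ contains only bosons and contains the identity once. The pairing $\mathcal A\otimes\mathcal A\to\mathcal A\to 1$ is non-degenerate, and $\dim(\mathcal T/\mathcal A)=\dim\mathcal T/(\dim\mathcal A)^2$ [4, 7].

- **(F2)** We have $\mathcal T_1\sim\mathcal T_2$ if and only if $\mathcal T_1/\mathcal A_1\cong\mathcal T_2/\mathcal A_2$ for some $\mathcal A_i$, if and only if $\mathcal T_1\times\overline{\mathcal T_2}$ has a Lagrangian algebra. The relation $\sim$ respects products, and each class contains a unique anisotropic theory [7, Section 5].

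- **(F3)** Every condensable algebra $\mathcal A$ in $\mathcal T_1\times\mathcal T_2$ arises in two steps. First one condenses $\mathcal A_i=\mathcal A\cap\mathcal T_i$. Then one condenses a diagonal algebra $\sum_x(\bar x,\varphi(x))$, where $\varphi$ is a braid-reversing equivalence between fusion subcategories of $\mathcal T_1/\mathcal A_1$ and $\mathcal T_2/\mathcal A_2$. The algebra is Lagrangian exactly when both subcategories are the whole theories [8, Theorem 3.6 and Proposition 3.7].

- **(F4)** For a strongly rational chiral algebra whose non-vacuum modules have positive weights, conformal extensions correspond to condensable algebras. Holomorphic extensions correspond to Lagrangian algebras [11].

### 2.2 The Core of a Chern-Simons Theory

For the rest of Section 2, $G$ is simply laced with Coxeter number $h$, the level is $k\ge2$, and $p=k+h$ is prime. In particular $p\ge5$.

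The center $Z(G)$ gives a set $\mathcal Z(G_k)$ of abelian lines, whose conformal weights are $k$ times those of $G_1$. Every prime dividing $|Z(G)|$ divides $h$, and $\gcd(k,h)=1$. So these lines braid non-degenerately, and by Müger's theorem [12] they factor out:
$$G_k\cong\mathcal K(G_k)\times\mathcal Z(G_k). \tag{2.1}$$
We call $\mathcal K=\mathcal K(G_k)$ the *core*. Its lines are the integrable weights in the root lattice. With $\zeta=e^{2\pi i/p}$, their spins are
$$\theta_\lambda=\zeta^{C_\lambda/2},\qquad C_\lambda=(\lambda,\lambda+2\rho)\in2\mathbb Z . \tag{2.2}$$
Thus $\lambda$ is a boson exactly when its Casimir vanishes modulo $p$. This observation drives the proof. Since $k\ge2$, the core contains the adjoint line, which has spin $\zeta^h$.

### 2.3 Reduction Modulo $p$

Fix a field isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$. Let $\mathfrak o\subset\mathbb C$ be the resulting valuation ring, $\mathfrak m$ its maximal ideal, and $\mathbb F=\mathfrak o/\mathfrak m=\overline{\mathbb F}_p$.

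Let $\mathrm{Ver}_p(G)$ be the category of tilting modules of the adjoint form of $G$ over $\mathbb F$, modulo negligible morphisms [13]. It is a *symmetric* fusion category with the same lines and fusion rules as $\mathcal K$. The following is known; see [13, 14] and [15, Theorem 4.2(i) and its proof]. We recall the construction in Appendix A.

**Proposition 2.** *There is a gauge in which the $F$- and $R$-matrices of $\mathcal K$, and their inverses, have entries in $\mathfrak o$ and reduce modulo $\mathfrak m$ to those of $\mathrm{Ver}_p(G)$.*

The advantage of the reduction is that the Lie algebra $\mathfrak g$ now acts on the lines. The action maps $a_X:\mathfrak g\otimes X\to X$, the bracket, and the non-degenerate invariant form are morphisms of tilting modules. So they descend to $\mathrm{Ver}_p(G)$, together with their usual identities. Every morphism of $\mathrm{Ver}_p(G)$ comes from a map of $G$-modules and hence commutes with the action.

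We write such identities using elements. They are all multilinear, so they make sense in any symmetric category. With dual bases $x_a,x^a$ of $\mathfrak g$, the Casimir $C=\sum x_ax^a$ acts on the line $\lambda$ by $C_\lambda \bmod p$, and
$$C_{X\otimes Y}=C_X\otimes1+1\otimes C_Y+2\sum_a x_a\otimes x^a . \tag{2.3}$$

**Lemma 3.** *For every line $X\neq1$ we have $a_X\ne0$. The core has no nontrivial abelian lines and no proper nontrivial fusion subcategories.*

*Proof.* Suppose $a_X=0$. By (2.3), $C_Z\equiv C_X+C_Y \pmod p$ whenever $Z$ occurs in $X\otimes Y$. By (2.2), $\theta_Z=\theta_X\theta_Y$. So $X$ braids trivially with every line of $\mathcal K$, and $X=1$.

It follows that $X\otimes\bar X$ contains the adjoint line for every $X\neq1$. So $X$ is non-abelian, and every nontrivial fusion subcategory contains the adjoint line. That line braids nontrivially with itself, because $\zeta^{2h}\ne1$. A nontrivial subcategory therefore has trivial centralizer, and so is all of $\mathcal K$ [12]. ∎

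Let $\mathrm{Ver}_p$ be the analogous category for $\mathrm{SL}_2$. Its simple objects $L_1=1,L_2,\dots,L_{p-1}$ are self-dual, with $\dim L_n=n\in\mathbb F$, and have the fusion rules of $\mathrm{SU}(2)_{p-2}$. We need two known properties.

- Restriction to a principal $\mathrm{SL}_2$ induces a faithful symmetric tensor functor $\Phi:\mathrm{Ver}_p(G)\to\mathrm{Ver}_p$ ([13] and [16, Proposition 3.2.1]).
- For $n\geq2$, the symmetric powers $\mathrm{Sym}^jL_n$ vanish when $j>p-n$ [17].

The following lemma is proved in Appendix B. Except in type $\mathrm D_{2m}$, it holds simply because no $L_n$ occurs twice in $\Phi(\mathfrak g)$.

**Lemma 4.** *If $W\subset\Phi(\mathfrak g)$ is isotropic and $W^\perp$ is a Lie subalgebra, then $W=0$.*

### 2.4 Bosonic Algebras Are Nilpotent

**Proposition 5.** *Let $B$ be a commutative algebra in $\mathrm{Ver}_p(G)$ all of whose lines satisfy $C_\lambda\equiv0 \pmod p$. Let $B_+$ be the sum of its non-identity lines, and let $n$ be the length of $\Phi(B)$. Then $B_+^n=0$.*

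The first step of the proof is a characteristic $p$ version of the coisotropic stabilizer condition of Poisson geometry [18].

*Proof.* Let $\varepsilon:\Phi(B)\to1$ be any algebra homomorphism. Define $d:\Phi(B)\to\Phi(\mathfrak g)$ by
$$(x,db)=\varepsilon(x\cdot b),$$
and let $W$ be its image.

The Casimir vanishes on $B$ and commutes with the product. Hence (2.3) gives $\sum_a(x_a\cdot b)(x^a\cdot b')=0$. Applying $\varepsilon$ gives $(db,db')=0$, so $W$ is isotropic.

Next, $W^\perp$ is the largest subobject on which $\varepsilon(x\cdot b)$ vanishes identically. For $x,y\in W^\perp$,
$$\varepsilon([x,y]\cdot b)=\varepsilon(x\cdot(y\cdot b))-\varepsilon(y\cdot(x\cdot b))=0,$$
so $W^\perp$ is a subalgebra. By Lemma 4, $W=0$. Thus $\varepsilon$ vanishes on the image of the action map, which is $\Phi(B_+)$ by Lemma 3.

It remains to show that the intersection $I$ of the kernels of all $\varepsilon$ is nilpotent. Let $J\subset I$ be the ideal generated by the summands $L_i$ of $\Phi(B)$ with $i\ge2$. It is nilpotent, because large symmetric powers of these summands vanish. The quotient $\Phi(B)/J$ is an ordinary finite-dimensional commutative $\mathbb F$-algebra, and $I/J$ is its nilradical. So $I$ is nilpotent.

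The powers of $I$ decrease strictly until they vanish, so $I^n=0$. Since $\Phi$ is faithful, $B_+^n=0$. ∎

### 2.5 Return to Characteristic Zero

A single nilpotent reduction proves nothing, since any algebra acquires one when its generators are multiplied by a high power of $p$. But Proposition 5 says that *every* reduction is nilpotent. We exploit this by an enlargement argument in the spirit of the reduced fibre theorem of Grauert and Remmert.

**Proposition 6.** *The core $\mathcal K(G_k)$ is anisotropic.*

*Proof.* Let $\mathcal A=\bigoplus_\lambda M_\lambda\otimes\lambda$ be condensable, with multiplicity spaces $M_\lambda$ and $M_0=\mathbb C1$. Write $\mathcal A_+$ for the non-identity part. In the gauge of Proposition 2, the product is a collection of bilinear maps $M_\lambda\times M_\mu\to M_\nu$, one for each fusion channel.

A *lattice* $\Lambda$ is a collection of finitely generated $\mathfrak o$-submodules $\Lambda_\lambda\subset M_\lambda$. These are free, since $\mathfrak o$ is a valuation ring. Let $\Lambda\Lambda'$ be the lattice spanned by all products in all channels. This operation is associative and commutative, because $F^{\pm1}$ and $R^{\pm1}$ have entries in $\mathfrak o$.

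An *order* is a lattice that spans $\mathcal A$, contains $1$, and satisfies $\Lambda\Lambda\subset\Lambda$. Since $\mathfrak o$ is integrally closed, an order has the form $\Lambda=\mathfrak o1\oplus\Lambda_+$. Orders exist: take any lattice spanning $\mathcal A_+$, multiply it by a high power of $p$, and add $\mathfrak o1$.

*Step 1: a uniform estimate.* In a basis of any order, the structure constants $y$ lie in $\mathfrak o$. They satisfy the unit, associativity and commutativity equations $P_i(y)=0$. These polynomials have coefficients in $\mathfrak o$ and do not depend on the order.

Every solution of the reduced equations over $\mathbb F$ is a commutative algebra structure on one fixed object of $\mathrm{Ver}_p(G)$. By (F1) and (2.2), Proposition 5 applies to all of them, with the same $n$. Let $Q_j(y)$ be the finitely many polynomials that give the matrix elements of the product $\mathcal A_+^{\otimes n}\to\mathcal A$. Their reductions vanish on all solutions over $\mathbb F$. By Hilbert's Nullstellensatz there is an $s\geq1$ with
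$$Q_j^{\,s}=\sum_iU_{ji}P_i+E_j,\qquad U_{ji}\in\mathfrak o[y],\quad E_j\in\mathfrak m[y].$$
The $E_j$ have finitely many coefficients, so some nonzero $\tau\in\mathfrak m$ has $\tau^{ns}$ dividing all of them. Therefore
$$\Lambda_+^n\subset\tau^n\Lambda\qquad\text{for every order }\Lambda . \tag{2.4}$$

*Step 2: enlarging the order.* Given an order $\Lambda$, set
$$\Lambda'=\sum_{j\ge0}(\tau^{-1}\Lambda_+)^j\Lambda .$$
By (2.4), the terms with $j\ge n$ lie in earlier ones. So $\Lambda'$ is finitely generated, and it is an order containing $\tau^{-1}\Lambda_+$. Repeating the construction with the same $\tau$ gives, for every $j$, an order containing $\tau^{-j}\Lambda_+$.

The identity component of an order is $\mathfrak o$. Hence the identity component of $\Lambda_+\Lambda_+$ lies in $\tau^{2j}\mathfrak o$ for every $j$, and so vanishes. Thus $\mathcal A_+$ is in the kernel of the pairing in (F1), and $\mathcal A_+=0$. ∎

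## 3 Classification of Dualities

We now pass from a single core to arbitrary products. From here on, the time-reverse of a core is also called a core. The simply laced groups are $\mathrm{SU}(N)$ with $N\ge2$, $\mathrm{Spin}(2r)$ with $r\ge4$, and $\mathrm E_{6},\mathrm E_7,\mathrm E_8$.

### 3.1 Distinguishing the Cores

For $N,k\ge2$, classical level-rank duality [19] gives
$$\mathcal K(\mathrm{SU}(N)_k)\cong\overline{\mathcal K(\mathrm{SU}(k)_N)} . \tag{3.1}$$

**Lemma 7.** *Apart from (3.1) and its time-reverse, the theories $\mathcal K(G_k)$ and $\overline{\mathcal K(G_k)}$ are pairwise inequivalent.*

The equivalences among the reductions $\mathrm{Ver}_p(G)$ were classified in [16]. In characteristic zero there is a short direct argument.

*Proof.* The spins determine $p$. Let $P$ and $Q^\vee$ be the weight and coroot lattices. The Kac-Peterson formula for $S_{00}^{-2}$ reads
$$\dim G_k=|P/pQ^\vee|\prod_{\alpha>0}\Big(2\sin\frac{\pi(\alpha,\rho)}p\Big)^{-2}. \tag{3.2}$$
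Put $s_j=4\sin^2(\pi j/p)$ and $w(m)=p/(s_1\cdots s_m)$. Since $s_j=s_{p-j}$ and $s_1\cdots s_{(p-1)/2}=p$,
$$w(m)\,w(p-1-m)=1,\qquad w(m)=s_{m+1}\cdots s_{(p-1)/2}\quad\text{for } m\le\tfrac{p-1}2 . \tag{3.3}$$
The number of positive roots of height $j$ is the number of exponents $m_i$ of $G$ with $m_i\ge j$ [20]. Hence
$$\dim\mathcal K(G_k)=\prod_iw(m_i)=\prod_{m\in E(G,p)}w(m). \tag{3.4}$$
Here the multiset $E(G,p)$ of *reduced exponents* is obtained from the exponents by deleting $(p-1)/2$ and all pairs $\{m,p-1-m\}$. It is listed in Table 1.

| $G$ | Reduced exponents |
|---|---|
| $\mathrm{SU}(N)$ | $1,2,\dots,\min(N,k)-1$ |
| $\mathrm{Spin}(2r)$ | $1,3,\dots,\min(2r-3,k-2)$, together with $r-1$ |
| $\mathrm E_6$ | $\{1,4,7\}_{17}$, $\{1,4,5,8\}_{19}$, $\{1,4,5,7,8\}_{23}$, $\{1,4,5,7,8,11\}_{\ge29}$ |
| $\mathrm E_7$ | $\{1,7\}_{23}$, $\{1,5,7,9,13\}_{29}$, $\{1,5,7,9,11\}_{31}$, $\{1,5,7,9,11,13,17\}_{\ge37}$ |
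| $\mathrm E_8$ | $\{1,11\}_{37}$, $\{1,7,13,19\}_{41}$, $\{1,7,11,17\}_{43}$, $\{1,7,11,13,19\}_{47}$, $\{1,7,11,13,17,19\}_{53}$, $\{1,7,11,13,17,19,23\}_{59}$, $\{1,7,11,13,17,19,23,29\}_{\ge61}$ |

*Table 1. Reduced exponents for $k\geq2$. Subscripts give $p$. All entries lie between $1$ and $(p-3)/2$.*

The numbers $s_1,\dots,s_{(p-1)/2}$ are multiplicatively independent. Indeed, the cyclotomic units $s_j/s_1$ with $j\geq2$ are independent [21, Theorem 8.2], and $s_1$ is not a unit. By (3.3) and (3.4), the dimension of the core therefore determines $E(G,p)$.

At fixed $p$, this multiset determines $G_k$ up to $\mathrm{SU}(N)_k\leftrightarrow\mathrm{SU}(k)_N$:

- The type A lists are exactly those that equal $\{1\}$ or contain $2$. They determine $\min(N,k)$.
- A type D list contains $3$ or equals $\{1,(p-3)/2\}$, and no type E list does. Its length fixes the odd progression, and the remaining entry fixes $r$.
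- Among type E lists, only those of $\mathrm E_6$ contain $4$. For $p\ge37$, those of $\mathrm E_7$ contain $5$ and those of $\mathrm E_8$ do not.

Finally, abelian theories have integer central charge. So for $G$ of rank $r$, using $\dim G=r(h+1)$,
$$c(\mathcal K)\equiv\frac{k\dim G}{p}\equiv-\frac{rh(h+1)}p \pmod 1 .$$
As $r<h+1<p$, the number $2c(\mathcal K)$ is not an integer. Hence $\mathcal K\not\cong\overline{\mathcal K}$. ∎

### 3.2 Condensation in Products

**Proposition 8.** *Let $\mathcal T=\mathcal K_1\times\cdots\times\mathcal K_s\times\mathcal P$, where the $\mathcal K_i$ are cores, possibly at different primes, and $\mathcal P$ is abelian. Every condensable algebra in $\mathcal T$ is a product of a group of bosons in $\mathcal P$ and of diagonal Lagrangian algebras for some disjoint pairs with $\mathcal K_i\cong\overline{\mathcal K_j}$.*

*Proof.* We first show that a fusion subcategory $\mathcal S\subset\mathcal T$ equivalent to a core is one of the $\mathcal K_i$. A non-abelian line $X$ of $\mathcal S$ has some component $X_i\neq1$. Then $X\otimes\bar X$ contains $X_i\otimes\bar X_i$, which generates $\mathcal K_i$ by Lemma 3. So $\mathcal K_i\subset\mathcal S$, and equality holds by Lemma 3 again.

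Now induct on $s$. For $s=0$, the condensable algebras are the groups of bosons. For $s>0$, write $\mathcal T=\mathcal K_1\times\mathcal T'$ and apply (F3). The algebra $\mathcal A_1$ is trivial by Proposition 6. The algebra $\mathcal A_2$ has the stated form, so $\mathcal T'/\mathcal A_2$ is the product of the unpaired cores and an abelian theory.

The domain of $\varphi$ is trivial or all of $\mathcal K_1$. In the first case $\mathcal A=\mathcal A_2$. In the second, the first paragraph shows that $\varphi$ pairs $\mathcal K_1$ with one of the unpaired cores. ∎

Taking $s=1$ in (2.1) proves Theorem 1 for simply laced $G$ and $k\ge2$. At $k=1$ all lines are abelian.

### 3.3 Odd Orthogonal Groups

Let $N=2r+1\ge5$ and let $p=N+k-2$ be prime, so $k$ is even. For $k\ge4$, the free fermion embedding $\mathrm{Spin}(N)_k\times\mathrm{Spin}(k)_N\subset\mathrm{Spin}(Nk)_1$ gives orthogonal level-rank duality in the form [7, Section 6.2]
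$$\mathrm{Spin}(N)_k\sim\mathrm{Spin}(k)_{-N}\times\mathrm{Spin}(Nk)_1 . \tag{3.5}$$
The last factor is abelian. The theory $\mathrm{Spin}(k)_N$ is simply laced with shifted level $p$, where $\mathrm{Spin}(4)_N=\mathrm{SU}(2)_N^2$ and $\mathrm{Spin}(6)_N=\mathrm{SU}(4)_N$. Let $\mathcal K$ denote its core, or the product of its two cores when $k=4$.

We evaluate (3.2) for $\mathrm{Spin}(N)_k$. Here $|P/pQ^\vee|=4p^r$. The short roots have $(\alpha,\rho)=i-\frac12$ for $i=1,\dots,r$, and
$$4\sin^2\frac{\pi(2i-1)}{2p}=\frac{s_{2i-1}}{s_{(p+1)/2-i}} .$$
The denominators multiply to $w(k/2-1)$. The numerators combine with the long roots to give one factor $s_j$ for each positive coroot of height $j$. Hence
$$\dim\mathrm{Spin}(N)_k=4\,w(\tfrac k2-1)\prod_{m=1,3,\dots,N-2}w(m)=4\,w(\tfrac k2-1)\prod_{m=1,3,\dots,k-3}w(m),$$
where the second equality uses (3.3). By (3.4), this equals $4\dim\mathcal K$ for $k\ge4$. It equals $4p$ for $k=2$.

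For $k\ge4$, the anisotropic theory in the class of $\mathrm{Spin}(N)_k$ contains $\overline{\mathcal K}$, by (3.5), Lemma 7 and Proposition 8. For $k=2$ it is $\mathrm{SU}(p)_1$, by (3.6) below. In both cases its dimension is at least $\frac14\dim\mathrm{Spin}(N)_k$.

Every condensate condenses further to this theory, so (F1) gives $\dim\mathcal A\le2$. Then $\mathcal A$ consists of abelian lines. This completes the proof of Theorem 1. ∎

### 3.4 The Classification

Call a TQFT *admissible* if it is a finite product of:

- theories $G_{\pm k}$ of type A, B, D or E with prime shifted level;
- theories $\mathrm{Spin}(N)_{\pm2}$ with $N\geq3$ arbitrary;
- abelian theories.

For the second kind, the conformal embedding $\mathrm{Spin}(N)_2\subset\mathrm{SU}(N)_1$ gives
$$\mathrm{Spin}(N)_2/\mathbb Z_2\cong\mathrm{SU}(N)_1 . \tag{3.6}$$

Call $\mathcal K(G_k)$ *basic* if $G$ has type D or E, or if $G=\mathrm{SU}(N)$ with $N<k$. Apply (3.6), (3.5), (2.1) and (3.1), in that order, to the factors of an admissible theory $\mathcal T$. The result is a product of basic cores, time-reversed basic cores, and an explicit abelian theory $\mathcal P(\mathcal T)$. Let $\nu(\mathcal T)$ be the integer vector that counts each basic core, with time-reversed copies counted negatively.

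**Theorem 9.** *Two admissible theories satisfy $\mathcal T_1/\mathcal A_1\cong\mathcal T_2/\mathcal A_2$ for some condensable algebras if and only if*
$$\nu(\mathcal T_1)=\nu(\mathcal T_2)\quad\text{and}\quad\mathcal P(\mathcal T_1)\times\overline{\mathcal P(\mathcal T_2)}\ \text{ has a Lagrangian subgroup.}$$
*A Kac-Moody algebra with admissible Chern-Simons theory $\mathcal T$ embeds conformally in a holomorphic CFT if and only if $\nu(\mathcal T)=0$ and $\mathcal P(\mathcal T)$ has a Lagrangian subgroup.*

*Proof.* The replacements above preserve $\sim$. By (F2), a duality exists exactly when the product of cores and abelian theories obtained from $\mathcal T_1\times\overline{\mathcal T_2}$ has a Lagrangian algebra. By Proposition 8, this happens exactly when all cores pair off and the abelian factor has a Lagrangian subgroup. By Lemma 7, the cores pair off exactly when $\nu(\mathcal T_1)=\nu(\mathcal T_2)$. The last statement follows from (F4), with $\mathcal T_2$ trivial. ∎

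### 3.5 Examples

**A single factor.** If $\nu(G_k)\ne0$, no number of copies of $G_k$ has a topological boundary. In particular, no condensate of $G_k$ is time-reversal invariant. This applies to all simply laced $G_k$ with $k\ge2$ and prime shifted level.

**Simply laced holomorphic CFTs.** Suppose each factor is simply laced and has level one or prime shifted level. A holomorphic extension requires the factors with $k\ge2$ to be unitary and to occur in pairs $\mathrm{SU}(N)_k\times\mathrm{SU}(k)_N$. By Proposition 8, every extension is then specified by a pairing of the cores through equivalences, together with a glue code. At level one and $c=24$, this is the familiar description of the Niemeier theories.

**Two factors.** Let $G_k$ and $H_{\tilde k}$ be as in Theorem 1, with $\nu(G_k)\ne0$. Their cores cancel only for $\mathrm{SU}(N)_k\times\mathrm{SU}(k)_N$ and for $\mathrm{Spin}(N)_k\times\mathrm{Spin}(k)_N$. The first product has odd central charge $Nk-1$, so it has no holomorphic extension. The second has one exactly when $\mathrm{Spin}(Nk)_1$ does, that is, when $16\mid Nk$. So there is no sporadic duality (1.1) of this kind at any central charge.

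**Two copies of $\mathrm{Spin}(N)_2$.** A boundary for $\mathrm{Spin}(N)_2\times\mathrm{Spin}(N)_2$ requires $8\mid2(N-1)$, so $N$ is odd. For each prime $\ell$, the $\ell$-part of $\mathrm{SU}(N)_1$ condenses to the trivial theory if $\ell$ has even exponent in $N$, and to a $\mathbb Z_\ell$ theory otherwise. Two copies of the latter have a Lagrangian subgroup exactly when $-1$ is a square modulo $\ell$. Hence a boundary exists if and only if $N$ is odd and a sum of two squares. This includes values such as $N=45$ that are not covered in [1].

## 4 $\mathrm{Spin}(N)_2$ Dualities and Holomorphic CFTs with $c\le16$

Theorem 9 relates level-two orthogonal theories through their abelian condensates. We now find sharper dualities, in which the spinor lines survive. To do so we apply the principle (1.1) to lattice orbifolds in place of Kac-Moody algebras.

For a nonzero, even, positive-definite lattice $L$, let $\mathcal P_L$ be the abelian theory with lines $L^*/L$. Let $V_L^+$ be the part of the lattice chiral algebra $V_L$ that is even under charge conjugation. It satisfies the hypotheses of (F4) [22], and we write $\mathrm{Orb}(L)$ for its TQFT.

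For the root lattice $A_{N-1}$, the vacuum module of $\mathrm{SU}(N)_1$ decomposes under $\mathrm{Spin}(N)_2$ as $(0)+(2\mathbf w_1)$, and the second summand is odd. So
$$\mathrm{Orb}(A_{N-1})=\mathrm{Spin}(N)_2 .$$
For $N=2$ this is $\mathrm U(1)_8\cong\mathrm{SU}(8)_{-1}$. We define $\mathrm{Spin}(1)_2=\mathrm{Orb}(E_8)$, which is untwisted $\mathbb Z_2$ gauge theory.

The categories $\mathrm{Orb}(L)$ are studied in [23], where they are constructed explicitly for odd discriminant and in certain even cases. The modular invariants at level two are known from [24]. The argument below needs no explicit data and holds for every discriminant.

### Dual Pairs of Orbifolds

We use Nikulin's existence theorem [25, Corollary 1.10.2]. An abelian theory $\mathcal P$ equals $\mathcal P_L$ for some $L$ of rank $r$, provided $r\equiv c(\mathcal P) \pmod 8$ and $r$ exceeds the minimal number of generators of its group of lines.

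**Proposition 10.** *Suppose $\mathcal P_M\cong\overline{\mathcal P_L}$. Then $\mathrm{Orb}(M)\cong\overline{\mathrm{Orb}(L)}$, and there is a holomorphic CFT with $c=\operatorname{rank}L+\operatorname{rank}M$ and fusion category symmetry $\mathrm{Orb}(L)$. Moreover, $\mathrm{Orb}(L)$ depends only on $\mathcal P_L$.*

*Proof.* Glue $L$ and $M$ into an even unimodular lattice $\Gamma$ in which they are orthogonal complements [25]. The charge conjugation orbifold of $V_\Gamma$ is a holomorphic CFT $V$ [26]. It is the sum of $V_\Gamma^+$ and the integer-weight part of the twisted sector. It contains $V_L^+\otimes V_M^+$ conformally, and so defines a Lagrangian algebra in $\mathrm{Orb}(L)\times\mathrm{Orb}(M)$.

The algebra $\mathcal A_1$ of (F3) consists of the states of $V$ with weight zero under the stress tensor of $V_M^+$. In $V_\Gamma^+$ these states form $V_L^+$. In the twisted sector there are none, since this weight is at least $\operatorname{rank}(M)/16$. So $\mathcal A_1$ is trivial, and likewise $\mathcal A_2$.

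By (F3), $\mathrm{Orb}(M)\cong\overline{\mathrm{Orb}(L)}$ and the Lagrangian algebra is diagonal. The lines on the corresponding topological boundary form the fusion category $\mathrm{Orb}(L)$. As in [1], this is the symmetry of $V$ that commutes with the chosen subalgebra.

Finally, if $\mathcal P_L\cong\mathcal P_{L'}$, Nikulin's theorem supplies a single $M$ that serves for both. Hence $\mathrm{Orb}(L)\cong\overline{\mathrm{Orb}(M)}\cong\mathrm{Orb}(L')$. ∎

### The Two-Parameter Series

Following [1], $(\mathbf w_i)$ denotes the rank-$i$ antisymmetric tensor line, and $\mathbf w_s,\mathbf w_c$ are the spinor weights.

**Theorem 11.** *For $N\ge1$ and odd $n$,*
$$\frac{\mathrm{Spin}(Nn^2)_2}{\mathcal A}\cong\mathrm{Spin}(N)_2,\qquad\mathcal A=(0)+\sum_{j=1}^{(n-1)/2}(\mathbf w_{Nnj}).$$
*For even $N$ and even $n$,*
$$\frac{\mathrm{Spin}(Nn^2)_2}{\mathcal A}\cong\overline{\mathrm{Orb}(\sqrt N\,\mathbb Z)},\qquad\mathcal A=(0)+\sum_{j=1}^{n/2-1}(\mathbf w_{Nnj})+(2\mathbf w_s).$$

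*Proof.* We may assume $n>1$. Put $D=Nn^2$. The lines of $\mathrm{SU}(D)_1$ have weights $h_i=i(D-i)/2D$. In both cases $h_{Nn}=N(n-1)/2$ is an integer. So the line $Nn$ generates a group $\mathbb Z_n$ of bosons, which defines an even overlattice $L\supset A_{D-1}$.

The lines that braid trivially with this group are the multiples of $n$. Hence $\mathcal P_L$ is cyclic of order $N$, with a generator of weight
$$h_n=\frac n2-\frac1{2N}.$$
For odd $n$ this is $\mathrm{SU}(N)_1$. For even $n$ it is the time-reverse of $\mathcal P_{\sqrt N\mathbb Z}$. Proposition 10 identifies $\mathrm{Orb}(L)$ with the stated right-hand sides.

The conformal extension $V_{A_{D-1}}^+\subset V_L^+$ gives $\mathrm{Orb}(L)=\mathrm{Spin}(D)_2/\mathcal A$, and it remains to read off $\mathcal A$. For $0<i<D/2$, charge conjugation exchanges the $\mathrm{SU}(D)_1$ modules $i$ and $D-i$, and both restrict to $(\mathbf w_i)$. Each such pair in $V_L$ contributes one copy of $(\mathbf w_i)$. For even $n$, the module $D/2$ also occurs. It splits into the two eigenspaces $(2\mathbf w_s)$ and $(2\mathbf w_c)$, and we label the even one by $s$. ∎

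Since $\sqrt2\,\mathbb Z=A_1$, the case $N=2$ gives $\mathrm{Spin}(2n^2)_2/\mathcal A\cong\mathrm{SU}(8)_{(-1)^n}$ for all $n$. For odd $n$, the algebra is the one proposed in [1].

### Holomorphic CFTs with $\mathrm{Spin}(N)_2$ Symmetry

**Theorem 12.** *For every $N\ge3$ there is a holomorphic CFT with fusion category symmetry $\mathrm{Spin}(N)_2$ and central charge*
$$c=\begin{cases}8,&N\equiv3,4,5,6,7\pmod 8,\\ 16,&N\equiv0,1,2\pmod 8.\end{cases}$$

*Proof.* The lines of $\mathrm{SU}(N)_1$ form a cyclic group. Choose $r,r'\ge2$ with $r\equiv N-1$ and $r'\equiv1-N \pmod 8$. By Nikulin's theorem, there are lattices $L$ and $M$ of these ranks with $\mathcal P_L\cong\mathrm{SU}(N)_1\cong\overline{\mathcal P_M}$. By Proposition 10, $\mathrm{Orb}(L)\cong\mathrm{Spin}(N)_2$ is a symmetry of a holomorphic CFT with $c=r+r'$.

For $N\equiv3,\dots,7$, take $2\le r\le6$ and $r'=8-r$. For $N\equiv0,1,2$, take $(r,r')=(7,9),(8,8),(9,7)$ respectively. ∎

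The value $c=8$ is the smallest possible. We do not claim that $16$ is minimal in the remaining cases. Tensoring with copies of $\mathrm E_{8,1}$ gives every larger multiple of $8$, including the values $2(N-1)$ of [1]. For instance, the $\mathrm{Spin}(13)_2$ symmetry found there at $c=24$ is already present in $\mathrm E_{8,1}$.

## Appendix A: The Integral Gauge

We recall the construction behind Proposition 2. The theory $G_k$ is the category of tilting modules of Lusztig's quantum group at $q=e^{i\pi/p}$, modulo negligible morphisms [14, 27].

On modules graded by the root lattice $Q$, we may replace $q$ by $-q$. To see this, choose a bimultiplicative $\epsilon:Q\times Q\to\{\pm1\}$ with $\epsilon(\alpha,\alpha)=(-1)^{(\alpha,\alpha)/2}$. On the weight space $\mu$, multiply the generators $E_i$ and $F_i$ by $\epsilon(\alpha_i,\mu)$ and $\epsilon(\mu,\alpha_i)$ respectively, and twist tensor products by $\epsilon$. This is a ribbon equivalence.

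We may thus take $q^p=1$, so that $q\equiv1$ modulo $\mathfrak m$. Over $\mathbb F$, modules of the quantum group are then modules of the algebraic group, and the universal $R$-matrix is $1$.

Each indecomposable tilting module of the algebraic group lifts to a quantum tilting module over $\mathbb Z_p[q]$. Morphism spaces between lifts are free and commute with base change, and tensor products of lifts decompose as they do over $\mathbb F$ [28]. For a weight in the alcove, the lift is the Weyl module.

All other lifts are negligible over both $\mathbb F$ and $\mathbb C$. Indeed, over either field the multiplicity of an alcove module in a tilting module is given by the same alternating sum of Weyl multiplicities [14].

Now quotient by the morphisms that factor through these negligible lifts. The result is a braided category over $\mathbb Z_p[q]$. Its objects are sums of alcove modules, with $\mathrm{Hom}(\lambda,\mu)=\delta_{\lambda\mu}\mathbb Z_p[q]$. Its base changes to $\mathbb C$ and $\mathbb F$ are $\mathcal K$ and $\mathrm{Ver}_p(G)$. Any choice of bases for its fusion spaces gives the required gauge.

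## Appendix B: Proof of Lemma 4

Subalgebras of $\Phi(\mathfrak g)$ that contain the principal $\mathfrak{sl}_2$ are classified in [29]. We need much less, and give a direct proof.

Let $\chi_n$ be the $\mathrm{SL}_2$ Weyl character of dimension $n$. Under the principal $\mathrm{SL}_2$, the Lie algebra has character $\sum_i\chi_{2m_i+1}$ [20], with $2m_i+1<2p$. The negligible indecomposable tilting modules in this range have characters $\chi_p$ and $\chi_{p+j}+\chi_{p-j}$. Removing them gives
$$\Phi(\mathfrak g)=\bigoplus_{m\in E(G,p)}L_{2m+1}.$$

The $L_n$ are self-dual, so the invariant form is non-degenerate on each isotypic component. An isotropic subobject therefore meets only components of multiplicity at least two. By Table 1, such a component can occur only for $\mathrm{Spin}(2r)$ with $r$ even. It then consists of two copies of $L_n$, where $n=2r-1<p$.

In that case write $\Phi(\mathfrak g)=\mathfrak k\oplus V$. Here $\mathfrak k$ is the image of $\mathfrak{so}(n)$, which contains the principal $\mathfrak{sl}_2$, and $V\cong L_n$ is the image of its vector representation. Decompose $\mathfrak k=\mathfrak l\oplus U$ orthogonally, with $U\cong L_n$.

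Suppose $W\neq0$. Then $W$ is the graph of an isomorphism $f:U\to V$ with $(fu,fu')=-(u,u')$, and $W^\perp=\mathfrak l\oplus W$.

Let $\phi(x,y,z)=([x,y],z)$. It vanishes when an odd number of arguments lie in $V$ and the rest lie in $\mathfrak k$. The subalgebra condition is $\phi(W^\perp,W^\perp,W)=0$. For $l,l'\in\mathfrak l$ and $u,u',u''\in U$, it reads
$$\phi(l,l',u)=0,\qquad\phi(l,u,u')=-\phi(l,fu,fu'),\qquad\phi(u,u',u'')=-3\phi(u,fu',fu''). \tag{B.1}$$
In the last equation three cyclically related terms have been combined. They are equal because $\mathrm{Hom}(L_n^{\otimes3},1)$ is a representation of $S_3$ of dimension at most one, on which 3-cycles act trivially.

For non-degenerate subobjects $X,Y,Z$, define the full contraction
$$\langle X,Y,Z\rangle=-\sum\phi(x_a,y_b,z_c)\,\phi(x^a,y^b,z^c)\in\mathbb F .$$
It is symmetric and additive under orthogonal sums. The trace forms of $\mathfrak{so}(n)$ in the vector and adjoint representations are $2$ and $2(n-2)$ times the invariant form. So for $X\subset\mathfrak k$,
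$$\langle X,V,V\rangle=2\dim X,\qquad\langle X,\mathfrak k,\mathfrak k\rangle=2(n-2)\dim X .$$

In $\mathbb F$ we have $\dim U=n$ and $\dim\mathfrak l=n(n-3)/2$. Then (B.1) gives
$$\langle U,\mathfrak l,\mathfrak l\rangle=0,\qquad\langle\mathfrak l,U,U\rangle=\langle\mathfrak l,V,V\rangle=n(n-3),\qquad\langle U,U,U\rangle=9\langle U,V,V\rangle=18n .$$
Expanding $\langle U,\mathfrak k,\mathfrak k\rangle$ now yields
$$2n(n-2)=2n(n-3)+18n .$$
So $16n=0$ in $\mathbb F$. This is impossible, because $p$ is odd and $0<n<p$. Hence $W=0$. ∎
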